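# Pinch point in the Talbot effect of a lattice of Bose condensates with phase disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose–Einstein condensates released from a lattice interfere in the near field. When their phases fluctuate, the spectrum of the density contains narrow Talbot peaks and wide peaks produced by the disorder. We derive this spectrum for any Bravais lattice and any stationary disorder. It is governed by a four-point phase correlator, and the existing formula for a chain, written through the two-point function, covers only a special class of disorder. For a square lattice in thermal equilibrium we find the shape of the wide peak around the first Talbot peak at half the Talbot time. Vortices are included, and no expansion in the temperature is made. The spectrum depends on the direction $\theta$ from which the Talbot peak is approached, as $\mathrm{const}-(k_BT\,\Upsilon/J^2)\sin^2\theta$, where $\Upsilon$ is the superfluid stiffness and $J$ is the Josephson energy. This pinch point is absent above the Berezinskii–Kosterlitz–Thouless temperature and has a finite depth at and below it. The sidebands of the Talbot peak give $\Upsilon/k_BT$ without calibration of the atom number or of $J$.

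## I. Introduction

Light that has passed through a periodic grating reproduces the grating at regular distances behind it [1]. For particles of mass $m$ released from a lattice of period $d$, the same revivals occur in time, at multiples of $T_d/2$, where $T_d=md^2/\pi\hbar$. They have been used to measure the range of coherence in an optical lattice [2].

Phase fluctuations change the interference qualitatively. In a chain of condensates they add wide peaks to the spatial spectrum of the density, alongside the narrow Talbot peaks [3]. The ratio of the two kinds of peaks can serve as a thermometer [4]. Interactions during the expansion shift and deform the peaks [5], and we neglect them here.

The closest earlier work is that of Mosaki and Turlapov [6]. They traced the wide peaks to pairwise interference. They also expressed the mean-square spectrum of a chain through the two-point phase correlation function, in a formula stated for arbitrary disorder. For higher-dimensional lattices they found the positions of the wide peaks, but not their heights or shapes under partial disorder.

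Two dimensions are of special interest, because a planar array of condensates undergoes the Berezinskii–Kosterlitz–Thouless (BKT) transition [7]. The quantity that jumps there is the superfluid stiffness [8,9]. It is known to be encoded in the difference between longitudinal and transverse current correlations [10]. Currents and phases in lattices have been imaged with the help of double-well rotations [11] and matter-wave optics [12]. Free expansion has been analyzed for uniform planar gases, where density ripples reveal the decay exponent of the coherence [13,14].

In this paper we obtain three results.

1. We find the spectrum for any Bravais lattice and any stationary disorder. We determine when the formula of Ref. [6] holds, and show that no formula in terms of the two-point function can hold in general.
2. For thermal disorder on any lattice, we bound every wide peak from below.
3. For the thermal square lattice, we find the exact asymptotic shape of the wide peak near the Talbot peak, Eq. (16). It has a direction-dependent limit, or *pinch point*, precisely in the superfluid phase.

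The third result is the main one. Its derivation uses the covariance duality of van Engelenburg and Lis [15] and two theorems of Lammers [16,17]. It also combines reflection positivity [18] in axial and diagonal mirrors. That combination has recently been used to prove rotational invariance in spin models [19,20], and we claim no priority for the idea. We derive the version needed here in full.

Section II sets out the model. Section III gives the general spectrum, and Sec. IV treats the square lattice. Section V interprets the pinch point, Sec. VI compares with the far field, and Sec. VII summarizes.

## II. Model of interference of a lattice of Bose condensates

Consider a Bravais lattice with nearest-neighbor distance $d$. Condensates of $N_0$ particles occupy the $M$ sites $\mathbf x$ of a parallelepiped $\Lambda$:

$$
\psi(\mathbf r,0)=N_0^{1/2}\sum_{\mathbf x\in\Lambda}e^{i\varphi_{\mathbf x}}\,w(\mathbf r-\mathbf x).\tag{1}
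$$

Coordinates perpendicular to the lattice factor out, and $\psi$ evolves by the free Schrödinger equation. The normalized orbital $w$ is either the Gaussian $w\propto e^{-r^2/4\sigma^2}$ of Ref. [6], or any *confined* orbital, meaning one that vanishes outside a ball of diameter less than $d$.

The phase differences are drawn from a translation-invariant ensemble on the infinite lattice. For lattice vectors $\mathbf R$ and $\mathbf p$ define

$$
X_{\mathbf R}(\mathbf x)=e^{-i(\varphi_{\mathbf x+\mathbf R}-\varphi_{\mathbf x})},\qquad
\alpha(\mathbf R)=\langle X_{\mathbf R}\rangle,\qquad
C_{\mathbf R}(\mathbf p)=\langle X_{\mathbf R}(\mathbf p)X^*_{\mathbf R}(0)\rangle .\tag{2}
$$

Here $\alpha$ is the usual phase correlation function, while $C_{\mathbf R}$ involves four phases.

By *thermal disorder* we mean the classical Josephson array, or XY model, with weight

$$
e^{-H},\qquad H=-\sum_bK_b\cos\nabla_b\varphi,\qquad K_b=J_b/k_BT>0 .\tag{3}
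$$

The sum runs over a connected, translation-invariant set of bonds of bounded length, and $\nabla_b\varphi$ is the phase difference along bond $b$.

By Ginibre's inequalities [21], cosines of integer combinations of the phases have nonnegative means and covariances. Their means therefore increase with the size of a box with free boundaries. This defines the ensemble on the infinite lattice. It is independent of the shape of the boxes, has the symmetries of the bond set, and is invariant under $\varphi\to-\varphi$.

## III. Spectrum of the spatial density distribution

### A. General expression

Let $\tilde n(\mathbf k,t)=\int|\psi(\mathbf r,t)|^2e^{-i\mathbf k\cdot\mathbf r}d\mathbf r$. In the momentum representation, free evolution turns this integral into an overlap of two displaced copies of the initial state:

$$
\tilde n(\mathbf k,t)=\int e^{-i\mathbf k\cdot\mathbf r}\,\psi^*(\mathbf r+\tfrac{\mathbf u}2,0)\,\psi(\mathbf r-\tfrac{\mathbf u}2,0)\,d\mathbf r,\qquad \mathbf u=\frac{\hbar t\mathbf k}{m}.\tag{4}
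$$

Substituting Eq. (1), we obtain for every realization

$$
\tilde n=N_0\sum_{\mathbf R}W(\mathbf k,\mathbf u-\mathbf R)f_{\mathbf R}(\mathbf k),\qquad
f_{\mathbf R}(\mathbf k)=\sum_{\mathbf x,\,\mathbf x+\mathbf R\in\Lambda}X_{\mathbf R}(\mathbf x)\,e^{-i\mathbf k\cdot(\mathbf x+\mathbf R/2)},\tag{5}
$$

where $W(\mathbf k,\mathbf y)=\int e^{-i\mathbf k\cdot\mathbf r}w^*(\mathbf r+\mathbf y/2)\,w(\mathbf r-\mathbf y/2)\,d\mathbf r$. For the Gaussian orbital, $W=e^{-k^2\sigma^2/2-y^2/8\sigma^2}$.

The term $\mathbf R$ is concentrated near $\mathbf u=\mathbf R$. Let $B$ be a region of $\mathbf k$ that fits into one Brillouin zone and on which $|\mathbf u-\mathbf R|\le\eta d$, with $\eta<1/2$. For a confined orbital of diameter at most $(1-\eta)d$, all other terms vanish on $B$.

For the Gaussian orbital, the weight of the term $\mathbf R+\mathbf R'$ relative to the term $\mathbf R$ is at most $e^{-(1-2\eta)R'^2/8\sigma^2}$. By Parseval's identity, the zone average of each $|f_{\mathbf R}|^2$ is at most $M$. The triangle inequality then gives

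$$
\left[\int_B\left|\frac{\tilde n}{N_0W(\mathbf k,\mathbf u-\mathbf R)}-f_{\mathbf R}\right|^2\frac{d\mathbf k}{V_{\rm BZ}}\right]^{1/2}\le\varepsilon\sqrt M,\qquad
\varepsilon=\sum_{\mathbf R'\ne0}e^{-(1-2\eta)R'^2/8\sigma^2},\tag{6}
$$

where $V_{\rm BZ}$ is the volume of the zone. For a square lattice with $\sigma=0.1d$ and $\eta=0.1$, we have $\varepsilon\approx2\times10^{-4}$.

On $B$, therefore, $\langle|\tilde n|^2\rangle=N_0^2|W|^2\langle|f_{\mathbf R}|^2\rangle$. This is exact for confined orbitals and holds within the error (6) for Gaussian ones. Squaring $f_{\mathbf R}$ and averaging, we find

$$
\langle|f_{\mathbf R}|^2\rangle=|\alpha(\mathbf R)|^2\Big|\sum_{\mathbf x,\,\mathbf x+\mathbf R\in\Lambda}e^{-i\mathbf k\cdot\mathbf x}\Big|^2
+\sum_{\mathbf p}M_{\mathbf R}(\mathbf p)\left[C_{\mathbf R}(\mathbf p)-|\alpha(\mathbf R)|^2\right]e^{-i\mathbf k\cdot\mathbf p}.\tag{7}
$$

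Here $M_{\mathbf R}(\mathbf p)$ counts the $\mathbf x$ for which $\mathbf x$, $\mathbf x+\mathbf R$, $\mathbf x+\mathbf p$ and $\mathbf x+\mathbf p+\mathbf R$ all lie in $\Lambda$.

The first term of Eq. (7) comes from the mean density and contains the Talbot peaks. The second is the variance of $f_{\mathbf R}$ and forms the wide peak. Divided by $M$, it tends for a large lattice to

$$
S_{\mathbf R}(\mathbf k)=\sum_{\mathbf p}\left[C_{\mathbf R}(\mathbf p)-|\alpha(\mathbf R)|^2\right]e^{-i\mathbf k\cdot\mathbf p}.\tag{8}
$$

In general $S_{\mathbf R}$ is a nonnegative measure, with zone average $1-|\alpha(\mathbf R)|^2$. When it is a bounded function, Fejér's theorem gives convergence at every point of continuity.

### B. The chain

For a chain we label $\mathbf R$ and $\mathbf p$ by integers $n>0$ and $p$, and take $2n\le M$. Equation (7) of Ref. [6] coincides with our Eq. (7) if and only if

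$$
C_n(p)=\alpha^2\big(\min(|p|,n)\big),\qquad |p|<M-n .\tag{9}
$$

This is true when the steps $\varphi_{j+1}-\varphi_j$ are independent and symmetrically distributed. The steps shared by the two pairs then cancel, leaving two disjoint segments of length $\min(|p|,n)$. The thermal nearest-neighbor chain is of this kind, so the thermal spectra of Ref. [6] are correct.

Other ensembles violate Eq. (9). For zero-mean Gaussian phase differences, expanding the variance of the four-phase combination gives, as in the continuum [13],

$$
C_{\mathbf R}(\mathbf p)=\frac{\alpha^2(\mathbf R)\,\alpha^2(\mathbf p)}{\alpha(\mathbf p+\mathbf R)\,\alpha(\mathbf p-\mathbf R)} .\tag{10}
$$

With $n=1$, Eq. (9) then requires $\alpha(p+1)\alpha(p-1)=\alpha^2(p)$ for $p\ge1$. Among Gaussian ensembles, the formula of Ref. [6] therefore holds only for exponentially decaying coherence.

For example, independent Gaussian phases have $\alpha(p)=\alpha_0$ for all $p\neq0$, and

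$$
S_n(k)=1-\alpha_0^2-2\alpha_0^2(1-\alpha_0)\cos nkd .\tag{11}
$$

Equation (9) would give only $1-\alpha_0^2$. At the Talbot wave numbers, the ratio of the true value to this one tends to zero for weak disorder.

No other formula in terms of $\alpha$ can be general either. Independent uniform phases have $\alpha(n)=0$ and $S_n=1$. Now take $\varphi_j=a_2j^2+a_1j+a_0$, with $a_2/\pi$ a fixed irrational number and $a_0,a_1$ independent and uniform. A shift of $j$ maps $a_1$ to $a_1+2a_2$, so the phase differences are stationary and ergodic. Again $\alpha(n)=0$, but $C_n(p)=e^{-2ia_2np}$. This spectrum consists of narrow lines and has no wide peaks.

### C. Thermal disorder on an arbitrary lattice

For thermal disorder the wide peaks are always present. We show this by the Bogoliubov–Mermin argument [22]. Put $\Xi(\mathbf x)=\partial H/\partial\varphi_{\mathbf x}$. Integration by parts gives $\langle F\,\Xi(\mathbf x)\rangle=\langle\partial F/\partial\varphi_{\mathbf x}\rangle$ for any smooth local $F$.

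Taking $F=\Xi(\mathbf y)$ shows that $\Xi$ has spectral density $4\sum_{\mathbf b}K_{\mathbf b}\alpha(\mathbf b)\sin^2(\mathbf k\cdot\mathbf b/2)$, with one term per bond direction $\mathbf b$. Taking $F=X_{\mathbf R}(\mathbf y)$ shows that the cross-spectral density of $X_{\mathbf R}$ and $\Xi$ has modulus $2\alpha(\mathbf R)|\sin(\mathbf k\cdot\mathbf R/2)|$. The Schwarz inequality yields

$$
S_{\mathbf R}(\mathbf k)\ \ge\ \frac{\alpha^2(\mathbf R)\sin^2(\mathbf k\cdot\mathbf R/2)}{\sum_{\mathbf b}K_{\mathbf b}\,\alpha(\mathbf b)\sin^2(\mathbf k\cdot\mathbf b/2)}\tag{12}
$$

for every lattice, dimension and temperature.

## IV. Square lattice in thermal equilibrium

We now consider the square lattice with nearest-neighbor coupling $K=J/k_BT$. We set $d=1$ and write $\alpha=\alpha(\mathbf e_1)$.

At $t=T_d/2$ we have $\mathbf u=\mathbf k/2\pi$. The first Talbot peak, $\mathbf g=2\pi\mathbf e_1$, thus lies at the center of the wide peak $\mathbf R=\mathbf e_1$. With $\mathbf k=\mathbf g+\mathbf q$ and $S\equiv S_{\mathbf e_1}$, a large lattice has

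$$
\big\langle|\tilde n-\langle\tilde n\rangle|^2\big\rangle=N_0^2M\,\big|W(\mathbf k,\mathbf q/2\pi)\big|^2\,S(\mathbf q).\tag{13}
$$

The envelope $W$ is smooth, and we take it to be nonzero at $\mathbf q=0$, as it is for a Gaussian.

Write $c_b=\cos\nabla_b\varphi$ and $s_b=\sin\nabla_b\varphi$, so that $X_{\mathbf e_1}=c_b-is_b$ on horizontal bonds. The symmetry $\varphi\to-\varphi$ makes $c$ and $s$ uncorrelated. Hence $S=S_c+S_s$, where $S_c$ and $S_s$ are the spectral densities of the bond energies and the bond currents.

**Main result.** At every temperature,

$$
S_s(\mathbf q)=\frac{\alpha}{K}-\frac{Y(\mathbf q)}{K^2}\,\frac{\sin^2(q_2/2)}{\sin^2(q_1/2)+\sin^2(q_2/2)},\tag{14}
$$

where $0\le Y\le K\alpha$. The function $Y$ is nondecreasing in $|q_1|$ and in $|q_2|$ throughout the zone, and it has a direction-independent limit

$$
Y_0=\lim_{\mathbf q\to0}Y(\mathbf q)=\Upsilon/k_BT .\tag{15}
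$$

At every temperature with finite heat capacity, which is all temperatures outside a set of measure zero, $S_c$ is continuous. Then, with $\theta$ the angle between $\mathbf q$ and $\mathbf g$,

$$
\boxed{\,S(\mathbf q)=S_c(0)+\frac{\alpha}{K}-\frac{k_BT\,\Upsilon}{J^2}\,\sin^2\theta+o(1),\qquad\mathbf q\to0.\,}\tag{16}
$$

Finally, $Y_0=0$ for $T>T_{\rm BKT}$, whereas $Y_0$ is at least a universal positive constant for all $T\le T_{\rm BKT}$.

In pointwise statements we leave out the diagonals $|q_1|=|q_2|$, which have zero area. The four subsections below derive the four parts of the result.

### A. Spectrum of the currents

In a box with free boundaries, let $Z(A)$ be the partition function with $\nabla_b\varphi$ replaced by $\nabla_b\varphi+A_b$. Expand $e^{K\cos\phi}=\sum_nI_n(K)e^{in\phi}$ on each bond and integrate over the phases. This leaves divergence-free integer fields $n_b$ with weight $\prod_bI_{n_b}(K)$.

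Such a field is the difference, across $b$, of integer heights $h$ on the plaquettes, with $h=0$ outside the box. Denote the average over heights by $\mathsf E$, and put $h(\tau)=\sum_{\mathbf x}\tau(\mathbf x)h_{\mathbf x}$. Then $Z(A)/Z(0)=\mathsf E\,e^{ih(\operatorname{curl}A)}$. At second order in $A$ this is the identity of Ref. [15]:

$$
Q(A)\equiv\mathsf E\,h(\operatorname{curl}A)^2=K\sum_b\langle c_b\rangle A_b^2-K^2\Big\langle\Big(\sum_bA_bs_b\Big)^2\Big\rangle .\tag{17}
$$

For finitely supported $A$, the right-hand side converges as the box grows. The limiting quadratic form is translation invariant and satisfies $0\le Q(A)\le K\alpha\sum_bA_b^2$. It therefore has a $2\times2$ spectral density with eigenvalues in $[0,K\alpha]$.

The form also vanishes on gradients. In Fourier transforms taken at the bond midpoints, a gradient is parallel to $\mathbf v=\big(2\sin\frac{q_1}2,\,2\sin\frac{q_2}2\big)$. So the density equals $Y(\mathbf q)\,(\delta_{ij}-v_iv_j/v^2)$ with $0\le Y\le K\alpha$. The $11$ component of Eq. (17) is Eq. (14).

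The free energy of a weak twist $A$ is $k_BT\,Q(A)/2$. Thus $k_BT\,Y(\mathbf q)$ is the stiffness against a transverse twist of wave vector $\mathbf q$. Its long-wavelength limit is by definition the superfluid stiffness $\Upsilon$ [10]. We must still show that this limit exists.

Every finitely supported $\tau$ with zero sum is a curl. For such $\tau$, on the infinite lattice,

$$
\mathsf E\,h(\tau)^2=\int\Gamma(\mathbf q)\,|\hat\tau(\mathbf q)|^2\frac{d^2q}{(2\pi)^2},\qquad \Gamma=\frac{Y}{v^2}.\tag{18}
$$

The function $\Gamma$ has the symmetries of the square.

### B. Monotonicity and the limit $\mathbf q\to0$

**Spectral representations.** Center the box on a plaquette, and take as a mirror the row or a diagonal through that plaquette. Once the heights on the mirror are fixed, the two sides are independent and identically distributed. Hence $\mathsf E\,h(\tau)h(\tau')\ge0$ whenever $\tau$ is supported on one side, mirror included, and $\tau'$ is its image. For zero-sum $\tau$ this passes to the infinite lattice.

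For the row $x_2=0$, choose $\tau=\tau_1(x_1)\tau_2(x_2)$, where $\tau_1$ has zero sum and $\tau_2$ is supported on $x_2\ge0$. With $\gamma_n(q_1)=\int\Gamma\cos(nq_2)\,dq_2/2\pi$, the inequality reads

$$
\int dq_1\,|\hat\tau_1(q_1)|^2\sum_{n,n'\ge0}\tau_2(n)\tau_2(n')\,\gamma_{n+n'}(q_1)\ge0 .
$$

By the Fejér–Riesz theorem, $|\hat\tau_1|^2$ can be $\sin^2(q_1/2)$ times any nonnegative even trigonometric polynomial. Also, $\sin^2(q_1/2)\gamma_n$ is bounded and even. So for almost every $q_1$ the matrix $\gamma_{n+n'}$ is positive semidefinite.

By Hamburger's theorem, $\gamma_n=\int\lambda^nd\mu(\lambda)$ with $\mu\ge0$. Since $\gamma_n\to0$, the measure is carried by $(-1,1)$. Summing the Fourier series and putting $\rho=2\lambda/(1+\lambda^2)$, we get

$$
\Gamma(\mathbf q)=\int_{(-1,1)}\frac{d\nu_{q_1}(\rho)}{1-\rho\cos q_2},\qquad\nu_{q_1}\ge0 .\tag{19}
$$

For the diagonals, introduce $y_\pm=x_2\pm x_1$, the conjugate wave numbers $\kappa_\pm=(q_2\pm q_1)/2$, and $z_\pm=\cos\kappa_\pm$. By symmetry $\Gamma$ is a symmetric function of $z_+$ and $z_-$, and $v^2=4(1-z_+z_-)$.

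The plaquettes occupy the integer points $(y_+,y_-)$ with even sum. Fill the remaining points with an independent copy of the heights, shifted by one step along $y_+$. The combined field has spectral density $\Gamma$ in the variables $\kappa_\pm$, and it is reflection positive under $y_-\to-y_-$.

The argument above now applies, with $\tau_1$ having zero sum on even and on odd $y_+$ separately. This replaces $\sin^2(q_1/2)$ by $\sin^2\kappa_+$, and $\Gamma\sin^2\kappa_+$ is bounded. For almost every $z_+$ we obtain

$$
\Gamma=\int_{(-1,1)}\frac{d\nu'_{z_+}(\rho)}{1-\rho z_-},\qquad\nu'_{z_+}\ge0 .\tag{20}
$$

The same holds with $z_+$ and $z_-$ exchanged. The total mass of $\nu'$ is the value of $\Gamma$ at $z_-=0$, which is at most $K\alpha/4$.

**Analytic continuation.** The next step is a simple case of the Malgrange–Zerner tube theorem. Put $z_\pm=\tanh\xi_\pm$. For $|\rho|\le1$ and $|\operatorname{Im}\xi|\le\beta<\pi/2$,

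$$
\left|\frac1{1-\rho\tanh\xi}\right|=\frac{|\cosh\xi|}{|\cosh\xi-\rho\sinh\xi|}\le\frac{e^{2|\operatorname{Re}\xi|}}{\cos\beta},
$$

because $\operatorname{Re}(\cosh\xi-\rho\sinh\xi)\ge e^{-|\operatorname{Re}\xi|}\cos\beta$.

Consider the Fourier transform of $e^{-\xi_+^2-\xi_-^2}\,\Gamma$ at frequencies $\omega_\pm$. By Eq. (20) we may shift either contour by $\pm i\beta$. The transform is therefore bounded by a constant times

$$
\min\big(e^{-\beta|\omega_+|},e^{-\beta|\omega_-|}\big)\le e^{-\beta(|\omega_+|+|\omega_-|)/2}.
$$

Inverting the transform and letting $\beta\to\pi/2$, we see that $\Gamma$ agrees almost everywhere with a function analytic for $|\operatorname{Im}\xi_\pm|<\pi/4$. The hyperbolic tangent maps this strip onto the unit disk. Hence

$$
\Gamma=F(z_+,z_-),\qquad F\ \text{analytic for }|z_+|<1,\ |z_-|<1 .\tag{21}
$$

The function $F$ is symmetric, and real at real arguments. In particular, $Y$ is continuous off the diagonals.

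**Support of the measure.** Fix $q_1\in(0,\pi)$ for which Eqs. (19) and (21) hold at almost every $q_2$. Continue to $q_2=iy$ with real $y$. Then $z_-=z_+^*$ and

$$
|z_\pm|^2=\tfrac12(\cos q_1+\cosh y).
$$

So $F$ is analytic in $q_2$ near the segment $\cosh y<2-\cos q_1$, and it is real on that segment.

The right-hand side of Eq. (19) is analytic for $0<\operatorname{Re}q_2<\pi$ and equals $F$ at small real $q_2$. Consequently $\int d\nu_{q_1}(\rho)/(1-\rho\zeta)$ extends continuously to the interval $1<\zeta<2-\cos q_1$, with real values there. By the Stieltjes inversion formula, $\nu_{q_1}$ has no mass for which $1/\rho$ lies in this interval. On its support, therefore,

$$
\rho\,(2-\cos q_1)\le1 .\tag{22}
$$

Multiplying Eq. (19) by $v^2=2(2-\cos q_1-\cos q_2)$ and differentiating, we obtain

$$
\frac{\partial Y}{\partial\cos q_2}=2\int\frac{\rho\,(2-\cos q_1)-1}{(1-\rho\cos q_2)^2}\,d\nu_{q_1}(\rho)\le0 .\tag{23}
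$$

Thus $Y$ is nondecreasing in $|q_2|$ for almost every $q_1$, and by continuity for every $q_1$. By symmetry it is also nondecreasing in $|q_1|$.

For any fixed $\mathbf q'$ off the axes, $Y(\mathbf q)\le Y(\mathbf q')$ once $\mathbf q$ is small enough. So $Y(\mathbf q)\to\inf Y$ as $\mathbf q\to0$, which proves Eq. (15).

### C. Spectrum of the bond energies

Let $\chi(K)=\sum_{b'}\operatorname{Cov}(c_b,c_{b'})$, so that $2k_BK^2\chi$ is the heat capacity per site. All terms are nonnegative by Ginibre's inequality. If $\chi<\infty$, the Fourier series for $S_c$ converges absolutely, and $S_c$ is continuous. Equation (16) then follows from Eqs. (14) and (15).

In a finite box the same sum equals $d\langle c_b\rangle/dK$, and $0\le\langle c_b\rangle\le1$. Fatou's lemma gives $\int_0^\infty\chi(K)\,dK\le1$. Hence $\chi$ is finite for almost every $K$.

### D. Relation to the BKT transition

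We use the following results of Lammers [16,17]. Let $\mathsf E_n$ refer to the box $[-n,n]^2$. There are a critical coupling $K_c=J/k_BT_{\rm BKT}\in(0,\infty)$ and a universal constant $c_*>0$ with these properties.

- For $K<K_c$, the function $\alpha(\mathbf R)$ decays exponentially, and $\mathsf E_nh_{\mathbf x}^2$ is bounded uniformly in $n$ and $\mathbf x$.
- For $K\ge K_c$, it decays only polynomially, and $\mathsf E_nh_0^2\ge c_*\ln n$ for all large $n$.

On the infinite lattice, Eqs. (15) and (18) give

$$
\Delta(\mathbf x)\equiv\mathsf E(h_{\mathbf x}-h_0)^2=\int Y(\mathbf q)\,\frac{2-2\cos\mathbf q\cdot\mathbf x}{v^2}\,\frac{d^2q}{(2\pi)^2}=\Big(\frac{Y_0}{\pi}+o(1)\Big)\ln|\mathbf x| .\tag{24}
$$

Indeed, the integral with $Y=1$ equals $\pi^{-1}\ln|\mathbf x|+O(1)$, and wave vectors outside any fixed neighborhood of zero contribute $O(1)$. For $K<K_c$ the left-hand side is bounded, so $Y_0=0$.

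For $K\ge K_c$ we need the fact that $Q(A)$ increases with each coupling (see also Ref. [15]). It follows from the inequality of Messager, Miracle-Solé and Pfister [23],

$$
\frac{\partial}{\partial K_b}\ln\frac{Z(A)}{Z(0)}=\langle\cos(\nabla_b\varphi+A_b)\rangle_A-\langle\cos\nabla_b\varphi\rangle_0\le0 ,
$$

where the subscript indicates the twist in the weight. Since $Z(A)/Z(0)=1-Q(A)/2+\dots$, the form $Q$ is nondecreasing in $K_b$.

Choose $\operatorname{curl}A=\delta_{\mathbf x}-\delta_0$ with $\mathbf x=(n+1,0)$, and switch off all couplings outside $[-n,n]^2$. This forces $h_{\mathbf x}=0$, so

$$
\Delta(\mathbf x)\ge\mathsf E_nh_0^2\ge c_*\ln n .
$$

Comparison with Eq. (24) gives $Y_0\ge\pi c_*$. This completes the derivation of the main result.

## V. Physical interpretation of the pinch point

The wide peak $\mathbf R=\mathbf e_1$ is formed by the fringes of neighboring condensates, and each fringe is displaced by $\nabla_b\varphi$. In a thermal chain these displacements are independent, and $S_1=1-\alpha^2$ is flat. In a plane they add up to a multiple of $2\pi$ around every closed loop.

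An offset $\mathbf q$ along $\mathbf g$ probes a longitudinal modulation of the current. Its strength $\alpha/K$ is fixed by equipartition in both phases. An offset perpendicular to $\mathbf g$ probes a shear flow, which a superfluid resists. The wide peak is therefore crossed by a dark bow tie that narrows to a point at the Talbot peak. Free vortices restore the shear flow and erase the bow tie.

The Talbot peak is essential here, because it supplies a direction $\mathbf g$ independent of $\mathbf q$. A uniform gas has no such carrier.

The depth of the pinch point is $Y_0/K^2$. The Nelson–Kosterlitz prediction $Y_0(K_c)=2/\pi$ [8], which we neither use nor derive, and the estimate $K_c\approx1.12$ [24] would put it near $0.5$ at the transition. This is a large effect, since the zone average of $S$ is below one.

The current part can also be isolated directly. Let $\hat c$ and $\hat s$ be the Fourier sums over horizontal bonds, taken at their midpoints. Then $f_{\mathbf e_1}(\mathbf g+\mathbf q)=-\hat c(\mathbf q)+i\hat s(\mathbf q)$. Because $c_b$ and $s_b$ are real, in each image

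$$
\hat s(\mathbf q)=\frac{f_{\mathbf e_1}(\mathbf g+\mathbf q)-f^*_{\mathbf e_1}(\mathbf g-\mathbf q)}{2i}.\tag{25}
$$

The two sidebands thus give $S_s=\lim\langle|\hat s|^2\rangle/M$ at every temperature, with no condition on the heat capacity.

Let $S_\parallel$ and $S_\perp$ be the limits of $S_s$ as $\mathbf q\to0$ along and across $\mathbf g$. By Eq. (14), $S_\parallel=\alpha/K$ and $S_\parallel-S_\perp=Y_0/K^2$. Eliminating $K$, we find

$$
\frac{\Upsilon}{k_BT}=\alpha^2\,\frac{S_\parallel-S_\perp}{S_\parallel^2}.\tag{26}
$$

The factor $\alpha^2$ is the weight of the Talbot peak in the same data, by Eq. (7). An unknown gain multiplies $\alpha^2$, $S_\parallel$ and $S_\perp$ equally and cancels. Equation (26) therefore requires neither $J$, nor $N_0$, nor the value of the imaging transfer function at $\mathbf g$.

If $S_\perp$ is replaced by $S_s(0,q_2)$, the right-hand side becomes $Y(0,q_2)$. By Eq. (23) this is an upper bound on $\Upsilon/k_BT$, and it converges monotonically as $q_2\to0$.

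## VI. Comparison with the Fraunhofer diffraction

In the Fraunhofer regime, $t\to\infty$ at fixed $M$. The peak $\mathbf R$ moves to $\mathbf k=m\mathbf R/\hbar t\to0$, and its height is set by $f_{\mathbf R}(0)=\sum_{\mathbf x}X_{\mathbf R}(\mathbf x)$.

For ergodic disorder, the mean ergodic theorem gives $\langle|f_{\mathbf R}(0)|^2\rangle/M^2\to|\alpha(\mathbf R)|^2$ as $M\to\infty$. The far-field law of Refs. [6,25] therefore holds for every lattice and every ergodic disorder, even where Eq. (9) fails. To leading order in $M$, these heights contain only the two-point function.

At $t=T_d/2$, by contrast, the wide peak has a width of order $4\pi\sigma/d^2$ regardless of $M$. The Talbot peak of an array of side $L$ has a width of order $2\pi/L$. The pinch point appears between these two scales, so it is a near-field feature.

## VII. Summary

We have expressed the density spectrum of an expanding lattice of condensates through a four-point phase correlator, for any Bravais lattice and any stationary disorder. The two-point formula of Ref. [6] is the special case (9), which includes the thermal chain. For thermal disorder on any lattice, every wide peak obeys the lower bound (12).

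For the thermal square lattice, the spectrum at half the Talbot time has a pinch point of depth $k_BT\,\Upsilon/J^2$ at the first Talbot peak. The depth is zero above the BKT temperature and jumps to a finite value at it. The pinch point is established at all temperatures for the sideband spectrum $S_s$, and at almost all temperatures for the full spectrum.

These results assume classical phases and an expansion without interactions. They are exact for confined orbitals. For Gaussian orbitals they hold within the exponentially small mean-square error (6).

## References

[1] H. F. Talbot, Philos. Mag. **9**, 401 (1836).

[2] B. Santra *et al.*, Nat. Commun. **8**, 15601 (2017).

[3] V. Makhalov and A. Turlapov, Phys. Rev. Lett. **122**, 090403 (2019); arXiv:2603.20436.

[4] V. Makhalov and A. Turlapov, arXiv:1907.02833.

[5] I. N. Mosaki and A. V. Turlapov, arXiv:2603.20439.

[6] I. Mosaki and A. V. Turlapov, *Transformation of the Talbot effect in response to phase disorder*, arXiv:2603.23026.

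[7] V. Schweikhard, S. Tung, and E. A. Cornell, Phys. Rev. Lett. **99**, 030401 (2007).

[8] D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[9] L. Chayes, Commun. Math. Phys. **197**, 623 (1998).

[10] G. Baym, in *Mathematical Methods in Solid State and Superfluid Theory* (Oliver and Boyd, Edinburgh, 1969); C. J. Foster, P. B. Blakie, and M. J. Davis, Phys. Rev. A **81**, 023623 (2010).

[11] A. Impertro *et al.*, Phys. Rev. Lett. **133**, 063401 (2024).

[12] J. C. Brüggenjürgen, M. S. Fischer, and C. Weitenberg, arXiv:2410.10611.

[13] A. Imambekov *et al.*, Phys. Rev. A **80**, 033604 (2009).

[14] V. P. Singh and L. Mathey, arXiv:1403.4233.

[15] D. van Engelenburg and M. Lis, *On the duality between height functions and continuous spin models*, arXiv:2303.08596.

[16] P. Lammers, *A dichotomy theory for the height functions of the BKT transition*, arXiv:2211.14365.

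[17] P. Lammers, *Bijecting the BKT transition*, arXiv:2301.06905.

[18] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[19] Z. Qiu, *Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and O(N)*, arXiv:2611.35889.

[20] *Universal rotational invariance of three-dimensional spin models*, arXiv:2612.26587.

[21] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[22] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[23] A. Messager, S. Miracle-Solé, and C. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[24] M. Hasenbusch, J. Phys. A **38**, 5869 (2005).

[25] B. Wang *et al.*, Phys. Rev. A **86**, 053609 (2012).
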